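\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assu}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\capa}{cap}

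\begin{document}

\title[The Kato problem for dynamic boundary conditions]
{The Kato square root problem for dynamic boundary conditions and diffusion on interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider divergence form operators whose parabolic equation has a time derivative, and possibly a diffusion term, on an interface or boundary part $\Sigma$. We prove that the domain of the square root is the energy space if $\Sigma$ is Ahlfors regular of any dimension strictly between $d-2$ and $d$. The coefficients are complex and measurable, mixed boundary conditions are allowed, and on Lipschitz hypersurfaces the surface diffusion may degenerate like a nonnegative Lipschitz function. The lower density bound in the regularity assumption is optimal. For $d\ge3$ the square root property fails for a flat interface in a ball whose density decays arbitrarily slowly, with real continuous coefficients arbitrarily close to the identity.
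\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the elliptic operator behind the problem
\begin{alignat}{2}
\zeta\partial_tu-\dv(\mu_\Omega\nabla u)&=f_\Omega&\qquad&\text{in }J\times(\Omega\setminus\Sigma),\label{e:first}\\
u&=0&&\text{on }J\times\Gamma_D,\\
\nu\cdot\mu_\Omega\nabla u&=0&&\text{on }J\times(\partial\Omega\setminus(\Gamma_D\cup\Sigma)),\\
\zeta\partial_tu-\dv_\Sigma(\mu_\Sigma\nabla_\Sigma u)+[\nu\cdot\mu_\Omega\nabla u]&=f_\Sigma&&\text{on }J\times\Sigma,\\
u(0)&=u_0&&\text{in }\Omega\cup\Sigma.\label{e:last}
\end{alignat}
Here $J=(0,T)$ and $\Omega\subset\R^d$ is bounded and open. The set $\Sigma\subset\overline\Omega$ collects the dynamic boundary part and the interfaces, and it carries a Hausdorff measure $\sigma$. The bracket is the flux from the bulk into $\Sigma$. The problem is realized by the operator $A$ on $\LL^2=L^2(\Omega)\oplus L^2(\Sigma)$ associated with
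\begin{equation}\label{e:form}
\ft(u,v)=\ft_\Omega(u,v)+\ft_\Sigma(u,v)=\int_\Omega\mu_\Omega\nabla u\cdot\overline{\nabla v}\,dx+\int_\Sigma\mu_\Sigma\nabla_\Sigma u\cdot\overline{\nabla_\Sigma v}\,d\sigma .
\end{equation}
We write $V$ for the form domain, that is, the space of states of finite energy.

For real nonsmooth coefficients this realization was studied by ter Elst, Meyries and Rehberg \cite{EMR} and, with degenerate surface diffusion, by Disser, Meyries and Rehberg \cite{DMR}, using the form method of \cite{AE}. They obtained maximal regularity and a bounded holomorphic functional calculus on the $L^p$-scale. B\"ohnlein, Egert and Rehberg \cite{BER} treated complex coefficients and fractal sets $\Sigma$ without surface diffusion. In these works the fractional power domains are described by interpolation with the unknown space $\dom(A)$ and by embeddings. The basic question in identifying them is Kato's square root problem \cite{Kato,Lions}: is it true that
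\begin{equation}\label{e:kato}
\dom(A^{1/2})=V\,?
\end{equation}
The answer decides whether the initial values of finite energy are exactly those for which \eqref{e:first}--\eqref{e:last} has a solution with square integrable time derivative.

For symmetric forms \eqref{e:kato} always holds, and for abstract sectorial forms it can fail \cite{Mc}. For elliptic operators on $\R^d$ it was proved by Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{AHLMT}. Dirichlet, Neumann and mixed conditions were treated in \cite{AT,AKM,EHT} and on very general sets by Bechtel, Egert and Haller-Dintelmann \cite{BEH}. Robin conditions are the subject of \cite{BR}. In all these results the Hilbert space lives on the bulk. A dynamic condition changes the Hilbert space. The measure $dx+\sigma$ is not doubling, and the resolvent has different length scales in the bulk and on $\Sigma$. We know of no earlier result on \eqref{e:kato} in this situation for nonsymmetric measurable coefficients.

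Our first result, Theorem \ref{thm:pos}, proves \eqref{e:kato} when $\Sigma$ is Ahlfors regular,
\begin{equation}\label{e:regular}
c\,r^\ell\le\cH^\ell(\Sigma\cap B(x,r))\le C\,r^\ell,\qquad x\in\Sigma,\quad 0<r\le1,
\end{equation}
of any dimension $d-2<\ell<d$. The coefficients are complex and measurable, and $\Omega$ and $\Gamma_D$ are as in \cite{BEH}. On Lipschitz hypersurfaces we allow surface diffusion of a size comparable to a nonnegative Lipschitz function $\kappa$. This includes $\kappa=0$, $\kappa=1$, and $\kappa=\dist(\cdot,F)^\gamma$ for an arbitrary set $F$ and $\gamma\ge1$.

The theories in \cite{DMR,BER} need only the upper bound in \eqref{e:regular}. Our second result, Theorem \ref{thm:neg}, shows that \eqref{e:kato} is false in that generality. In the example $d\ge3$, $\Omega$ is a ball, $\Sigma$ is a relatively open subset of a hyperplane, and there is no surface diffusion. The matrix $\mu_\Omega$ is real, continuous and as close to the identity as we please. Moreover, for any prescribed function $\vartheta(r)\to0$ we can arrange that
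\[
\cH^{d-1}(\Sigma\cap B(x,r))\ge c\,\vartheta(r)\,r^{d-1},\qquad x\in\Sigma,\quad 0<r\le1 .
\]
So no weakening of the lower bound in \eqref{e:regular} by a vanishing factor is possible. In particular, the square root property of the bulk operator does not pass to $A$ for abstract reasons.

The positive result uses the theorems of \cite{AHLMT,BEH} as they stand, together with weighted energy estimates in the manner of Agmon \cite{Agmon}. The counterexample iterates the small-hole scaling of Cioranescu and Murat \cite{CM}. As in \cite{Mc}, an unbounded triangular truncation lies behind the failure. We do not treat degenerate bulk diffusion or surface degeneracies that are merely H\"older continuous, and we leave the existence of a planar counterexample open.

Section \ref{s:heu} explains both results informally. Section \ref{s:set} contains the assumptions and some estimates near $\Sigma$. Regular interfaces are treated in Section \ref{s:pos} and the counterexample in Section \ref{s:neg}. Section \ref{s:par} returns to the parabolic problem.

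\smallskip
\textbf{Notation.} The norms of $L^2(\Omega)$ and $L^2(\Sigma,\sigma)$ are $\|\cdot\|_\Omega$ and $\|\cdot\|_\Sigma$. The mean of $v$ over a ball $B$ is $v_B$. A Borel set satisfying \eqref{e:regular} is called an $\ell$-set. We fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. In Sections \ref{s:set} and \ref{s:pos}, the constants in $\lesssim$ depend only on the geometry, on $\kappa$ and on the bounds for the coefficients.

\section{Heuristics}\label{s:heu}

This section is not used in the proofs. Let $\Sigma$ be a hyperplane, $\mu_\Omega=I$ and $\mu_\Sigma=\kappa I$. A wave of frequency $\xi$ on $\Sigma$, extended harmonically, has energy $2|\xi|+\kappa|\xi|^2$ per unit of mass. Thus $(\lambda+A)^{-1}$ has three length scales for large $\lambda$. They are $\lambda^{-1/2}$ in the bulk, $\lambda^{-1}$ on the part of $\Sigma$ where $\kappa\le\lambda^{-1}$, and $(\kappa/\lambda)^{1/2}$ on the rest of $\Sigma$. We separate them by weights that are small powers of the distance to $\Sigma$. These weights are constant on $\Sigma$, so they do not disturb the surface form.

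Now let $\Sigma$ consist of many discs, each filled with a different density. For small $\lambda$ the resolvent does not see a given disc. For large $\lambda$ the disc acts as a Dirichlet condition, and the threshold depends on the density. As $\lambda$ grows, we can therefore switch on Dirichlet conditions one disc at a time, in any order. Under \eqref{e:kato}, the energies of the successive corrections would add up to at most a constant times the total energy. For symmetric forms this is Pythagoras' theorem.

Suppose a tiny disc is switched on at a point where the current solution and the adjoint solution have the values $c$ and $c^*$. The correction has energy proportional to $c^2$, while the total energy grows in proportion to $cc^*$. A nonsymmetric coefficient can make $c>c^*$ on average. If each disc is replaced by a small copy of the whole configuration, these gains multiply.

\section{The operator and estimates near the interface}\label{s:set}

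\subsection{Assumptions on the geometry and the coefficients}

\begin{assu}\label{a:geo}
\begin{itemize}
\item[(a)] $\Omega\subset\R^d$ is bounded and open, $d\ge2$. The closed set $\Gamma_D\subset\partial\Omega$ is empty or a $(d-1)$-set, and $\Omega$ is locally uniform near $\partial\Omega\setminus\Gamma_D$ in the sense of \cite[Definition 2.3]{BEH}.
\item[(b)] $\Sigma\subset\overline\Omega\setminus\Gamma_D$ is an $\ell$-set with $d-2<\ell<d$, and $\sigma=\cH^\ell|_\Sigma$.
\item[(c)] $\mu_\Omega:\Omega\to\C^{d\times d}$ is bounded and measurable, and $\re(\mu_\Omega\xi\cdot\overline\xi)\ge c|\xi|^2$ for $\xi\in\C^d$. The function $\zeta$ on $\Omega\cup\Sigma$ is measurable and lies between two positive constants.
\end{itemize}
\end{assu}

The local uniformity in (a) holds, for example, if there are bi-Lipschitz boundary charts around the closure of $\partial\Omega\setminus\Gamma_D$.

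\begin{assu}\label{a:diff}
The function $\kappa:\R^d\to[0,1]$ is Lipschitz. Either $\kappa=0$ and $\ft_\Sigma=0$, or $\ell=d-1$ and the following holds.
\begin{itemize}
\item[(a)] There is a compact set $\Sigma_1$ with $\Sigma_1\setminus\Gamma_D\subset\Sigma$ and $\kappa=0$ on $\Sigma\setminus\Sigma_1$.
\item[(b)] Each point of $\Sigma_1$ has a neighbourhood $U$ and a bi-Lipschitz map of $U$ onto $(-1,1)^d$ that takes $\Sigma_1\cap U$ onto $\{x_d=0\}$ or onto $\{x_d=0,\ x_1\ge0\}$. Each chart is of one of two types:
\begin{itemize}
\item[(N)] $\kappa=0$ on $\Gamma_D\cap U$, for instance because this set is empty;
\item[(D)] the image of $\Sigma_1\cap U$ is $\{x_d=0,\ x_1\ge0\}$, and the image of $\Gamma_D\cap U$ contains $\{x_1=x_d=0\}$ and lies in $\{x_1\le0\}$.
\end{itemize}
\item[(c)] $\mu_\Sigma$ is a measurable field of linear maps of the complexified tangent spaces of $\Sigma_1$, with $\re(\mu_\Sigma\xi\cdot\overline\xi)\ge c\kappa|\xi|^2$ and $|\mu_\Sigma\xi|\le C\kappa|\xi|$. It is zero on $\Sigma\setminus\Sigma_1$.
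\end{itemize}
\end{assu}

Surface gradients are defined almost everywhere in Lipschitz coordinates, as in \cite[Section 3]{DMR}. Charts of type (D) allow nondegenerate surface diffusion up to an edge with the Dirichlet part. By (a), further pieces of $\Sigma$ may meet $\Sigma_1$ where $\kappa$ vanishes.

\subsection{The realization on $\LL^2$}

Let $C_D^\infty$ be the set of restrictions of functions in $C_c^\infty(\R^d\setminus\Gamma_D)$, and let $V_0$ be its closure in $W^{1,2}(\Omega)$. By \cite[Theorem 2.8]{BEH} there is a bounded linear extension $v\mapsto\tilde v$ from $V_0$ into the closure of $C_c^\infty(\R^d\setminus\Gamma_D)$ in $W^{1,2}(\R^d)$. Since $\ell>d-2$, $\sigma$-almost every point is a Lebesgue point of $\tilde v$. This defines a bounded trace $V_0\to L^2(\Sigma)$. It is the pointwise restriction for continuous $v$, because $\Omega$ has positive lower density at the points of $\Sigma$; see \cite[Proposition 2.9]{BEH} and \cite[Section 2]{BER}.

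Let $V$ be the completion of $C_D^\infty$ for the norm
\[
\|v\|_V^2=\|v\|_{W^{1,2}(\Omega)}^2+\|\kappa^{1/2}\nabla_\Sigma v\|_\Sigma^2 .
\]
The natural map $V\to V_0$ is injective, since $\kappa$ is locally bounded below on the open set $\{\kappa>0\}$. By mollification and weak compactness, $V$ contains all Lipschitz functions that vanish near $\Gamma_D$. Hence Lipschitz functions are multipliers of $V$, and $V$ contains every element of $V_0$ that vanishes near $\overline\Sigma$.

We regard $V$ as a dense subspace of $\LL^2=L^2(\Omega\cup\Sigma,\zeta(dx+d\sigma))$. Then \eqref{e:form} is a closed sectorial form on $V$. The associated m-accretive operator is $A$. For $u\in V$ and $\lambda>0$, the function $w=A(\lambda+A)^{-1}u$ is the solution in $V$ of
\begin{equation}\label{e:w}
\lambda(w,\varphi)_{\LL^2}+\ft(w,\varphi)=\ft(u,\varphi),\qquad\varphi\in V,
\end{equation}
and $\|w\|_{\LL^2}\le\|u\|_{\LL^2}$.

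We recall a standard fact \cite[Chapters 6 and 7]{Haase}. Let $A$ be associated with a closed, densely defined, sectorial and accretive form on any Hilbert space, and let $\lambda_n=b^n$ with $b>1$. Then
\begin{equation}\label{e:square}
\|(1+A)^{1/2}u\|^2\simeq\|u\|^2+\sum_{n\ge0}\lambda_n\|A(\lambda_n+A)^{-1}u\|^2,
\end{equation}
and $u\in\dom(A^{1/2})$ exactly when the sum is finite. If the form domain $V$ embeds into both $\dom(A^{1/2})$ and $\dom(A^{*1/2})$, then all three spaces agree \cite{Lions}. Indeed, for $u\in\dom(A)$ coercivity then gives
\[
\|u\|_V^2\lesssim\|(1+A)^{1/2}u\|\,\|(1+A^*)^{1/2}u\|\lesssim\|(1+A)^{1/2}u\|\,\|u\|_V .
\]

\begin{rem}\label{r:density}
Suppose $w$ and $w'$ solve equations of the type \eqref{e:w} with the same right-hand side but with two comparable densities $\zeta,\zeta'$. Subtracting and testing with $w-w'$ gives $\|w-w'\|\lesssim\|w'\|$ in $L^2$. So the sum in \eqref{e:square} changes only by a bounded factor. From now on we take $\zeta=1$.
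\end{rem}

We use the following two theorems, written in the form of square function estimates.
\begin{itemize}
\item[(K1)] \cite[Theorem 1.1]{BEH} The operator $L$ on $L^2(\Omega)$ associated with $\ft_\Omega$ on $V_0$ satisfies $\dom(L^{1/2})=V_0$. Hence $\sum_n\lambda_n\|L(\lambda_n+L)^{-1}u\|_\Omega^2\lesssim\|u\|_{V_0}^2$.
\item[(K2)] \cite{AHLMT} If $B$ is a bounded, measurable, uniformly elliptic complex matrix on $\R^k$, then
\[
\sum_{n\in\mathbb Z}2^n\|(2^n-\dv B\nabla)^{-1}\dv G\|_2^2\le C\|G\|_2^2,\qquad G\in L^2(\R^k)^k,
\]
where $C$ depends only on $k$ and the ellipticity bounds.
\end{itemize}
By even and odd reflection, (K2) also holds on a half-space with Neumann or Dirichlet conditions, the source being the functional $\varphi\mapsto-\int G\cdot\overline{\nabla\varphi}$.

\subsection{Estimates near $\Sigma$}

Until the end of Section \ref{s:pos} we put
\[
\delta=\dist(\cdot,\Sigma),\qquad\beta=\ell-d+2\in(0,2),\qquad\rho_n=2^{-n},\qquad\lambda_n=\rho_n^{-\beta}\qquad(n\ge0).
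\]
We write $\rho,\lambda$ when $n$ is fixed. Note that $1\le\lambda\le\rho^{-2}$, and that $\lambda=\rho^{-1}$ if $\ell=d-1$. Further, let $\Omega_n=\{x\in\Omega:\delta(x)<2\rho_n\}$ and
\[
\ft_n(v,\varphi)=\lambda_n(v,\varphi)_{\LL^2}+\ft(v,\varphi),\qquad
\|v\|_n^2=\lambda_n\|v\|_{\LL^2}^2+\|\nabla v\|_\Omega^2+\|\kappa^{1/2}\nabla_\Sigma v\|_\Sigma^2 .
\]
The forms $\ft_n$ are bounded and coercive for $\|\cdot\|_n$, uniformly in $n$.

\begin{lemma}\label{l:local}
\begin{itemize}
\item[(a)] For $v\in V$ we have $\|v/(\delta+\rho_n)\|_\Omega\lesssim\|v\|_n$.
\item[(b)] For $u\in C_D^\infty$ there are $P_nu\in C_D^\infty$ and numbers $\alpha_n\ge0$ with $\sum_n\alpha_n\lesssim\|u\|_{V_0}^2$ such that
\[
\int_{\Omega_n}\big(\rho_n^{-2}|u-P_nu|^2+|\nabla P_nu|^2\big)\,dx+\lambda_n\|u-P_nu\|_\Sigma^2+\rho_n^{d-\ell}\|\nabla P_nu\|_\Sigma^2\lesssim\alpha_n .
\]
\end{itemize}
\end{lemma}

\begin{proof}
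\emph{Step 1.} Let $\tau$ be Lebesgue measure, $\sigma$, or $\cH^{d-1}|_{\Gamma_D}$, and let $s$ be its dimension. Fix $q\in(1,2)$ so close to $2$ that $sq/(d-q)>2$ in all three cases. By Adams' inequality \cite[Theorem 7.2.2]{AH}, the Riesz potential of order one maps $L^q(\R^d)$ into $L^{sq/(d-q)}(\tau)$. On a ball $B$, the function $|\tilde v-\tilde v_B|$ is bounded by a multiple of the Riesz potential of $\one_B|\nabla\tilde v|$. For $v\in V_0$, $x\in\Sigma$ and $B=B(x,10\rho_n)$, H\"older's inequality therefore gives
\begin{equation}\label{e:poinc}
\rho_n^{-s}\int_B|\tilde v-\tilde v_B|^2\,d\tau\lesssim\rho_n^2m_n(x)^2,\qquad m_n(x)=\Big(\frac1{|B|}\int_B|\nabla\tilde v|^q\Big)^{1/q}.
\end{equation}
Put $\alpha_n(v)=\rho_n^{d-\ell}\int_\Sigma m_n^2\,d\sigma$. Since $\ell<d$, placing the measure $\rho_n^{d-\ell}\sigma$ at height $\rho_n$ for each $n$ yields a Carleson measure on $\R^{d+1}_+$. Carleson's lemma \cite[Section II.2]{Stein} and the maximal theorem in $L^{2/q}$ give
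\begin{equation}\label{e:carl}
\sum_n\alpha_n(v)\lesssim\|\nabla\tilde v\|_2^2\lesssim\|v\|_{V_0}^2 .
\end{equation}
Below we integrate estimates on $B(x,3\rho_n)$ over $x\in\Sigma$ against $\rho_n^{-\ell}d\sigma$. By the lower bound in \eqref{e:regular}, every point with $\delta<2\rho_n$ is then counted with weight at least a constant.

\emph{Step 2.} By \eqref{e:poinc} for $\sigma$ and by \eqref{e:regular}, we have
\[
|\tilde v_B|^2\lesssim\rho_k^2m_k(x)^2+\rho_k^{-\ell}\int_B|v|^2d\sigma,\qquad B=B(x,10\rho_k).
\]
Use \eqref{e:poinc} for Lebesgue measure and integrate in $x$. This gives
\[
\rho_k^{-2}\int_{\Omega_k}|v|^2\,dx\lesssim\alpha_k(v)+\lambda_k\|v\|_\Sigma^2 .
\]
Since $(\delta+\rho_n)^{-2}\lesssim1+\sum_{k\le n}\rho_k^{-2}\one_{\Omega_k}$, summation over $k\le n$ and \eqref{e:carl} prove (a).

\emph{Step 3.} Take a smooth partition of unity $(\phi_j)$ subordinate to balls $B_j$ of radius $\rho$ with bounded overlap and $|\nabla\phi_j|\lesssim\rho^{-1}$. Put $P_nu=\sum_ju_j\phi_j$, summed over the balls that meet $\{\dist(\cdot,\Omega)<3\rho\}$. Here $u_j=\tilde u_{B_j}$ if $2B_j\cap\Gamma_D=\emptyset$, and $u_j=0$ otherwise.

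Let $x\in\Sigma$ and $B=B(x,10\rho)$, and suppose that $B_j$ meets $B(x,3\rho)$. Then $|u_j-\tilde u_B|\lesssim\rho\,m_n(x)$. In the first case this is \eqref{e:poinc} for Lebesgue measure. In the second case it is \eqref{e:poinc} on $\Gamma_D$, where $\tilde u$ vanishes, because $\cH^{d-1}(\Gamma_D\cap B)\gtrsim\rho^{d-1}$. Hence
\[
\rho^{-1}|P_nu-\tilde u_B|+|\nabla P_nu|\lesssim m_n(x)\qquad\text{on }B(x,3\rho).
\]
By \eqref{e:poinc}, each of the four terms in (b), restricted to $B(x,3\rho)$, is $\lesssim\rho^dm_n(x)^2$. Integration in $x$ proves (b) with $\alpha_n=\alpha_n(u)$.
\end{proof}

\section{Regular interfaces}\label{s:pos}

Assumptions \ref{a:geo} and \ref{a:diff} are in force. For $u\in V$ let $w_n[u]=A(\lambda_n+A)^{-1}u$. We estimate the bulk and the surface component of the sum in \eqref{e:square} separately.

\subsection{Weighted energy estimates}

For a tangential field $G$ that vanishes on $\{\kappa=0\}$ we write $\|G\|_*^2=\int_{\{\kappa>0\}}|G|^2\kappa^{-1}d\sigma$.

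\begin{lemma}\label{l:weight}
There is $\eps\in(0,1)$ with the following property. Let $w\in V$ solve
\[
\ft_n(w,\varphi)=\int_\Omega\big(F\cdot\overline{\nabla\varphi}+\lambda^{1/2}f\overline\varphi\big)\,dx+\int_\Sigma G\cdot\overline{\nabla_\Sigma\varphi}\,d\sigma,\qquad\varphi\in V.
\]
Put $\omega_1=(1+\delta/\rho)^{-\eps}$ and $\omega_2=\min\{1,\lambda^{1/2}(\delta+\rho)\}^\eps$. Then
\begin{align}
\lambda^{1/2}\|w\|_\Sigma&\lesssim\|\omega_1F\|_\Omega+\|\omega_1f\|_\Omega+\|G\|_*,\label{e:w1}\\
\lambda^{1/2}\|w\|_\Omega&\lesssim\|\omega_2F\|_\Omega+\|\omega_2f\|_\Omega+(\lambda^{1/2}\rho)^\eps\|G\|_*.\label{e:w2}
\end{align}
\end{lemma}

\begin{proof}
Let $\omega$ be either weight. It is Lipschitz and constant on $\Sigma$, and $h=\nabla\omega/\omega$ satisfies $|h|\le\eps/(\delta+\rho)$. For $W=\omega w$ we have
\[
\ft_\Omega(w,\omega^2w)=\int_\Omega\mu_\Omega(\nabla W-Wh)\cdot\overline{(\nabla W+Wh)}\,dx,\qquad\ft_\Sigma(w,\omega^2w)=\ft_\Sigma(W,W).
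\]
Lemma \ref{l:local}(a) gives $\|Wh\|_\Omega\lesssim\eps\|W\|_n$. For small $\eps$ it follows that $\re\ft_n(w,\omega^2w)\gtrsim\|W\|_n^2$. Testing the equation with $\omega^2w$ yields
\[
\|\omega w\|_n\lesssim\|\omega F\|_\Omega+\|\omega f\|_\Omega+\omega|_\Sigma\,\|G\|_* .
\]
As $\omega_1=1$ on $\Sigma$, this gives \eqref{e:w1}. For \eqref{e:w2} use the pointwise bound $\lambda^{1/2}\le\omega_2\big(\lambda^{1/2}+(\delta+\rho)^{-1}\big)$ and Lemma \ref{l:local}(a) again.
\end{proof}

\subsection{The bulk component}

\begin{proposition}\label{p:bulk}
For $u\in V$ we have $\sum_n\lambda_n\|w_n[u]\|_\Omega^2\lesssim\|u\|_V^2$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $y_m=L(\lambda_m+L)^{-1}u\in V_0$ and $a_m=\lambda_m^{1/2}\|y_m\|_\Omega$. By (K1), $\sum_ma_m^2\lesssim\|u\|_V^2$. Fix $n$ and write $y_n=\sum_{m=n}^{2n}z_m$, where $z_m=y_m-y_{m+1}$ for $m<2n$ and $z_{2n}=y_{2n}$. For $m<2n$ we have $(\lambda_m+L)z_m=(\lambda_{m+1}-\lambda_m)y_{m+1}$. The energy estimate gives
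\[
\|\nabla z_m\|_\Omega+\lambda_m^{1/2}\|z_m\|_\Omega\lesssim b_m,\qquad b_m=a_{m+1}\ \ (m<2n),\qquad b_{2n}=\|u\|_V .
\]

\emph{Step 2.} We cut off each piece at its own length scale. Let $\chi_m=\chi(\lambda_m^{1/2}\delta)$ and
\[
Z=\sum_{m=n}^{2n}\chi_mz_m,\qquad Y=y_n-Z=\sum_{m=n}^{2n}(1-\chi_m)z_m .
\]
Then $Y$ vanishes near $\overline\Sigma$, so $Y\in V$. Put $c=\eps\min\{\beta/2,1-\beta/2\}$. For $n\le m\le2n$ we have, on the support of $\chi_m$,
\[
\omega_2\lesssim\big((\lambda_n/\lambda_m)^{1/2}+\lambda_n^{1/2}\rho_n\big)^\eps\lesssim2^{-c(m-n)} .
\]
Since $|\nabla\chi_m|\lesssim\lambda_m^{1/2}$, it follows that
\[
\lambda_n^{1/2}\|Y\|_\Omega+\|\omega_2\nabla Z\|_\Omega+\lambda_n^{1/2}\|\omega_2Z\|_\Omega\lesssim\sum_{m=n}^{2n}2^{-c(m-n)}b_m .
\]

\emph{Step 3.} The equations for $w_n[u]$ and $y_n$ give
\[
\ft_n(w_n[u]-Y,\varphi)=\ft_\Omega(Z,\varphi)+\lambda_n\int_\Omega Z\overline\varphi\,dx+\ft_\Sigma(u,\varphi),\qquad\varphi\in V.
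\]
By \eqref{e:w2} and Step 2,
\[
\lambda_n^{1/2}\|w_n[u]\|_\Omega\lesssim\sum_{m\ge n}2^{-c(m-n)}a_{m+1}+2^{-cn}\|u\|_V .
\]
Young's inequality for sequences completes the proof.
\end{proof}

\subsection{Sources on the interface}

In this subsection $\kappa\ne0$, so $\lambda_n=2^n$.

\begin{lemma}\label{l:ext}
Let $0<t\le1$. Let $\psi$ be a Lipschitz function on $\Sigma_1$ that vanishes near $\Gamma_D$ and on $\{\kappa<t/4\}$. There is $E_t\psi\in V$, linear in $\psi$, that equals $\psi$ on $\Sigma_1$ and $0$ on $\Sigma\setminus\Sigma_1$, and satisfies
\begin{equation}\label{e:ext}
\|\nabla E_t\psi\|_\Omega^2+t^{-2}\|E_t\psi\|_\Omega^2\lesssim t^{-1}\|\psi\|_\Sigma^2+t\|\nabla_\Sigma\psi\|_\Sigma^2 .
\end{equation}
The same holds for $W^{1,2}(\Sigma_1)$-limits of such functions.
\end{lemma}

\begin{proof}
Cover $\Sigma_1$ by finitely many charts. In a chart with an edge, extend $\psi$ to $x_1<0$ by even reflection in type (N) and by zero in type (D). In each chart take the function $\psi(x')\chi(|x_d|/t)$, where $x=(x',x_d)$. Patch these functions by a fixed partition of unity and multiply the result by $1-\chi(8\kappa/t)$.

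The last factor equals $1$ on $\{\kappa\ge t/4\}$, vanishes near $\{\kappa=0\}$, and has gradient $\lesssim t^{-1}$. So the product is Lipschitz, vanishes near $\Gamma_D$ and has the stated values. Fubini's theorem gives \eqref{e:ext}. The last assertion follows by continuity.
\end{proof}

\begin{proposition}\label{p:source}
Let $\|G\|_*<\infty$, and let $w_n\in V$ solve
\[
\ft_n(w_n,\varphi)=\int_{\{\kappa>2^{-n}\}}G\cdot\overline{\nabla_\Sigma\varphi}\,d\sigma,\qquad\varphi\in V.
\]
Then $\sum_n\lambda_n\|w_n\|_\Sigma^2\lesssim\|G\|_*^2$.
\end{proposition}

\begin{proof}
\emph{Step 1.} By linearity we may assume that $G$ has compact support in one chart. Let $\xi$ be a Lipschitz cut-off with compact support in this chart and $\xi=1$ on the support of $G$. In coordinates the surface is part of $X=\R^{d-1}$ or of a half-space $X$. The measure $\sigma$ has a density $b\simeq1$, and $\ft_\Sigma$ has a coefficient matrix $B$ whose ellipticity bounds are comparable to $\kappa$. We keep the name $G$ for the transformed source and put $b=1$ outside the chart.

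For $i\ge0$ let $G_i$ be the restriction of $G$ to $\{2^{-i-1}<\kappa\le2^{-i}\}$, and let $g_i^2=2^i\|G_i\|_2^2$. Then $\sum_ig_i^2\lesssim\|G\|_*^2$, and the source for $w_n$ is $\sum_{i<n}G_i$. Let $B_i=B$ on the part of the chart where $2^{-i-2}\le\kappa\le2^{-i+1}$, and $B_i=2^{-i}I$ on the rest of $X$. Solve
\[
2^n\int_Xb\,y_{i,n}\overline\varphi+\int_XB_i\nabla y_{i,n}\cdot\overline{\nabla\varphi}=\int_XG_i\cdot\overline{\nabla\varphi}
\]
in $W^{1,2}(X)$ for type (N) and in $W^{1,2}_0(X)$ for type (D). The matrices $2^iB_i$ are elliptic uniformly in $i$. So (K2), Remark \ref{r:density} and the energy estimate give
\begin{equation}\label{e:yin}
\sum_n2^n\|y_{i,n}\|_2^2\lesssim g_i^2,\qquad2^{-i}\|\nabla y_{i,n}\|_2^2\lesssim g_i^2 .
\end{equation}

\emph{Step 2.} Take a Lipschitz function $\eta$ supported in $[1/4,2]$ with $\eta=1$ on $[1/2,1]$, and put $\psi_i=\xi\,\eta(2^i\kappa)$. Since $\kappa$ is Lipschitz, $|\nabla\psi_i|\lesssim2^i$. Where $G_i\ne0$ we have $\psi_i=1$ and $\nabla\psi_i=0$ almost everywhere.

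Fix $i<n$ and write $y=y_{i,n}$. For $\varphi\in C_D^\infty$ we test the equation for $y$ with $\psi_i\varphi$ and obtain
\[
2^n\int b\,\psi_iy\,\overline\varphi+\int B\nabla(\psi_iy)\cdot\overline{\nabla\varphi}-\int G_i\cdot\overline{\nabla\varphi}
=\int\big(y\,B\nabla\psi_i\cdot\overline{\nabla\varphi}-\overline\varphi\,B\nabla y\cdot\nabla\psi_i\big).
\]
On the support of $\psi_i$ we have $\kappa\simeq2^{-i}$ and $|B|\,|\nabla\psi_i|\lesssim1$. By \eqref{e:yin}, the right-hand side is $\lesssim2^{-(n-i)/2}g_i\|\varphi\|_n$.

\emph{Step 3.} Let $t=2^{-(i+n)/2}$ and $W_{i,n}=E_t(\psi_iy)$. Lemma \ref{l:ext}, \eqref{e:yin} and $2^nt^2\le1$ give
\[
\|\nabla W_{i,n}\|_\Omega^2+2^n\|W_{i,n}\|_\Omega^2\lesssim\big(t^{-1}2^{-n}+t\,2^i\big)g_i^2\lesssim2^{-(n-i)/2}g_i^2 .
\]
Together with Step 2 and the coercivity of $\ft_n$, this shows that
\[
\Big\|w_n-\sum_{i<n}W_{i,n}\Big\|_n\lesssim\sum_{i<n}2^{-(n-i)/4}g_i .
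\]
The right-hand side is square summable in $n$. The supports of the $\psi_i$ have bounded overlap, so $2^n\|\sum_{i<n}W_{i,n}\|_\Sigma^2\lesssim\sum_i2^n\|y_{i,n}\|_2^2$. This is summable in $n$ by \eqref{e:yin}.
\end{proof}

\subsection{The surface component}

\begin{proposition}\label{p:surf}
For $u\in C_D^\infty$ we have $\sum_n\lambda_n\|w_n[u]\|_\Sigma^2\lesssim\|u\|_V^2$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Fix $n$ and put $e=u-P_nu$, $\chi_n=\chi(\delta/\rho)$ and $\theta=1-\chi(\kappa/\rho)$. We smooth $u$ near $\Sigma$ and then restore its trace where surface diffusion dominates:
\[
v=u-\chi_ne+E_\rho(\theta e)\in V.
\]
If $\kappa=0$, the last term and all surface gradients below are omitted. Let
\[
d_n=\rho_n\int_{\{\kappa\ge\rho_n\}}|\nabla_\Sigma u|^2d\sigma,\qquad\text{so that}\quad\sum_nd_n\le2\|\kappa^{1/2}\nabla_\Sigma u\|_\Sigma^2 .
\]
We have $|\nabla\theta|\lesssim\rho^{-1}$, and $\theta=0$ on $\{\kappa\le\rho\}$. By Lemmas \ref{l:local}(b) and \ref{l:ext},
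\[
\|\nabla E_\rho(\theta e)\|_\Omega^2+\rho^{-2}\|E_\rho(\theta e)\|_\Omega^2\lesssim\alpha_n+d_n .
\]
Using Lemma \ref{l:local}(b) once more, we get
\begin{equation}\label{e:uv}
\lambda\|w_n[u-v]\|_{\LL^2}^2\le\lambda\|u-v\|_{\LL^2}^2\lesssim\alpha_n+d_n .
\end{equation}

\emph{Step 2.} It remains to estimate $w_n[v]$, whose source is $\ft(v,\cdot)$. In the bulk,
\[
\nabla v=(1-\chi_n)\nabla u+\chi_n\nabla P_nu-e\nabla\chi_n+\nabla E_\rho(\theta e).
\]
Therefore
\begin{equation}\label{e:gradv}
\|\omega_1\nabla v\|_\Omega^2\lesssim\int_{\Omega\cap\{\delta>\rho_n\}}\Big(\frac{\rho_n}\delta\Big)^{2\eps}|\nabla u|^2dx+\alpha_n+d_n .
\end{equation}
The integrals on the right sum over $n$ to at most $C\|\nabla u\|_\Omega^2$.

On $\Sigma$ we have $v=P_nu+\theta e$. Put $G=\mu_\Sigma\nabla_\Sigma u$. Then $\mu_\Sigma\nabla_\Sigma v=\one_{\{\kappa>\rho\}}G+G'$ with
\[
G'=\mu_\Sigma\big((1-\theta)\nabla_\Sigma P_nu+e\nabla_\Sigma\theta+(\theta-\one_{\{\kappa>\rho\}})\nabla_\Sigma u\big).
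\]
This field vanishes where $\kappa>2\rho$, so $\|G'\|_*^2\lesssim\alpha_n+d_n$. We apply \eqref{e:w1} to the sources $\mu_\Omega\nabla v$ and $G'$, and Proposition \ref{p:source} to the source $\one_{\{\kappa>\rho\}}G$. Summation over $n$, together with \eqref{e:uv} and \eqref{e:gradv}, proves the claim.
\end{proof}

Propositions \ref{p:bulk} and \ref{p:surf}, \eqref{e:square} and the density of $C_D^\infty$ show that $V$ embeds into $\dom(A^{1/2})$. The adjoint coefficients satisfy the same assumptions, so $V$ also embeds into $\dom(A^{*1/2})$. With Remark \ref{r:density} we have proved the first main result.

\begin{theorem}\label{thm:pos}
Under Assumptions \ref{a:geo} and \ref{a:diff} we have $\dom(A^{1/2})=\dom(A^{*1/2})=V$, and
\[
\|(1+A)^{1/2}u\|_{\LL^2}^2\simeq\|u\|_{W^{1,2}(\Omega)}^2+\int_\Sigma\kappa\,|\nabla_\Sigma u|^2d\sigma,\qquad u\in V.
\]
The constants depend on $\mu_\Omega$, $\mu_\Sigma$ and $\zeta$ only through the bounds in these assumptions.
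\end{theorem}

\section{Irregular interfaces}\label{s:neg}

Now let $d\ge3$ and $\Pi=\{x_d=0\}$, and let $\sigma$ be surface measure on $\Pi$. A \emph{disc} is a $(d-1)$-dimensional ball in $\Pi$. We write $\dot H$ for the completion of the real space $C_c^\infty(\R^d)$ for the norm $\|\nabla\cdot\|$, where $\|\cdot\|$ is the norm of $L^2(\R^d)$.

\subsection{Chains of discs}

For $0<\eps\le1$ let $\cM_\eps$ be the set of smooth real matrix fields $M$ such that $M-I$ is skew-symmetric, has compact support and satisfies $|M-I|\le\eps$. Put $\fa(u,v)=\int M\nabla u\cdot\nabla v$, so that $\fa(u,u)=\|\nabla u\|^2$. A star marks objects that belong to $M^T$.

Let $K$ be a finite union of disjoint closed discs. Its equilibrium potential $p_K\in\dot H$ is defined by $p_K=1$ on $K$ and $\fa(p_K,\varphi)=0$ for all $\varphi\in\dot H$ that vanish on $K$. Values on $K$ are understood as traces, which for discs is equivalent to equality quasi-everywhere. Put $\capa(K)=\|\nabla p_K\|^2$.

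We use the following classical facts \cite{Stamp,GW,HK}. The comparison principle holds, and $0\le p_K\le1$. There is a positive measure $\nu_K$ on $K$ of mass $\capa(K)$ with
\begin{equation}\label{e:green}
p_K(x)=\int G(x,y)\,d\nu_K(y),\qquad0\le G(x,y)\le C_d|x-y|^{2-d}.
\end{equation}
Here $G(\cdot,y)$ is the fundamental solution of $-\dv M\nabla$ with pole $y$, and $G^*(x,y)=G(y,x)$. Solutions satisfy the Caccioppoli and De Giorgi--Nash estimates, with constants depending only on $d$.

For $K\subset K'$, the defining equations show that $\fa(p_K,p_K^*)$, $\fa(p_K,p_{K'}^*)$ and $\fa(p_{K'},p_K^*)$ all equal $\capa(K)=\capa^*(K)$. Hence
\begin{equation}\label{e:incr}
\capa(K')-\capa(K)=\fa(p_{K'}-p_K,\,p_{K'}^*-p_K^*).
\end{equation}

\begin{definition}
An \emph{$\eps$-chain} consists of a matrix $M\in\cM_\eps$ and an ordered list of disjoint closed discs $B_1,\dots,B_N$. With $K_k=B_1\cup\dots\cup B_k$, $p_k=p_{K_k}$ and $p_0=0$, we put
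\[
\cC=\capa(K_N),\qquad\cQ=\sum_{k=1}^N\|\nabla(p_k-p_{k-1})\|^2 .
\]
\end{definition}

The ratio $\cQ/\cC$ is invariant under dilations. It equals $1$ for a single disc, and also for every chain with $M=I$. The following lemma provides the asymmetry that we shall amplify.

\begin{lemma}\label{l:seed}
Let $0<\eps\le1$. There are $M^0\in\cM_\eps$ with $M^0=I$ on $\{|x_d|<1/2\}$, a number $\gamma>0$, and two disjoint congruent closed cubes $Q_1,Q_2$ in $\Pi$ such that $g(x,y)=G^0(y,x)-G^0(x,y)$ satisfies
\[
g\ge2\gamma\ \text{ on }Q_2\times Q_1,\qquad|g|\le\gamma\ \text{ on }(Q_1\times Q_1)\cup(Q_2\times Q_2).
\]
Here $G^0$ is the fundamental solution for $M^0$.
\end{lemma}

\begin{proof}
Let $M^0=I+sbT$, where $T=e_1\otimes e_d-e_d\otimes e_1$, $s>0$ is small, and $b\ge0$ is a nonzero bump function concentrated near $e_d$. Let $\Gamma_y$ be the Newtonian kernel with pole $y\in\Pi$. The difference $r_y=G^0(\cdot,y)-\Gamma_y$ solves
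\[
\int M^0\nabla r_y\cdot\nabla\varphi=-s\int b\,T\nabla\Gamma_y\cdot\nabla\varphi .
\]
So $r_y\in\dot H$ depends continuously on $y$ and has norm $O(s)$. Moreover,
\[
r_y(x)=-s\int b\,T(\nabla\Gamma_y+\nabla r_y)\cdot\nabla\Gamma_x,\qquad x\in\Pi .
\]
Hence $g(x,y)=r_x(y)-r_y(x)$ is continuous and antisymmetric on $\Pi\times\Pi$, and
\[
g(x,y)=2s\int b\,T\nabla\Gamma_y\cdot\nabla\Gamma_x+O(s^2).
\]
For $x=e_1$ and $y=-e_1$, the function $T\nabla\Gamma_y\cdot\nabla\Gamma_x$ is nonzero at $e_d$. So $g(e_1,-e_1)\ne0$ for suitable $b$ and all small $s$. Small cubes around $\pm e_1$, taken in the appropriate order, have the required properties.
\end{proof}

\begin{proposition}\label{p:amp}
For every $0<\eps\le1$, the ratio $\cQ/\cC$ is unbounded on the set of $\eps$-chains.
\end{proposition}

\begin{proof}
Fix the data of Lemma \ref{l:seed} and a small $\tau>0$, to be chosen in terms of these data alone. From any $\eps$-chain we construct a new one whose ratio is larger by the factor $1+\gamma\tau/8$. Iteration then proves the claim. Constants in $O(\cdot)$ depend only on the data of Lemma \ref{l:seed}. Terms $o(1)$ refer to the limit $n\to\infty$ with the given chain and $\tau$ fixed. They are uniform in the points $z$ introduced below.

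\emph{Step 1: the new chain.} After a dilation, the discs of the given chain and the support of $M-I$ lie in $B(0,1)$. Divide each of $Q_1,Q_2$ into $n^{d-1}$ equal cubes, and let $h$ be their side length. Let $Z$ be the set of their centres, ordered by a relation $\prec$ in which the points of $Q_1$ come first. Define $m$ and $r$ by
\[
m=\tau n^{1-d}=r^{d-2}\cC .
\]
Then $r\simeq h^{(d-1)/(d-2)}$ as $n\to\infty$, so $r/h\to0$. Let $M'(x)=M((x-z)/r)$ in $B(z,r)$ for $z\in Z$, and $M'=M^0$ elsewhere. For large $n$ we have $M'\in\cM_\eps$. The new discs are $z+rB_k$, ordered first by $z$ and then by $k$.

From now on, potentials with a set as subscript belong to $M'$, and $\fa'$ is the form of $M'$. Put
\[
E_z=z+rK_N,\qquad K^z=\bigcup_{z'\prec z}E_{z'},\qquad c_z=1-p_{K^z}(z),\qquad c_z^*=1-p_{K^z}^*(z).
\]

\emph{Step 2: the effect of one copy.} Let $K$ be $K^z$ or $\emptyset$, and put $c=1-p_K(z)$. Let $E=z+rK_k$, $q_k=p_{K\cup E}-p_K$ and $\hat p_k(x)=p_k((x-z)/r)$. We claim that
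\begin{equation}\label{e:one}
\|\nabla(q_k-c\hat p_k)\|=o(1)\,r^{(d-2)/2}.
\end{equation}
Let $\xi_1=\chi(4|x-z|/h)$ and $\xi_2=\chi(|x-z|/r)$, and consider
\[
\tilde q=c\,\xi_1\hat p_k+\xi_2(1-p_K-c).
\]
This function agrees with $q_k$ on $K\cup E$. As $h/r\to\infty$ and $p_k\in\dot H$, the gradient of $(1-\xi_1)\hat p_k$ has norm $o(1)r^{(d-2)/2}$. The function $p_K$ is a solution in $B(z,h/2)$ with values in $[0,1]$, so its oscillation on $B(z,3r)$ is $o(1)$. By Caccioppoli's inequality, the gradient of $\xi_2(1-p_K-c)$ also has norm $o(1)r^{(d-2)/2}$. Thus \eqref{e:one} holds with $\tilde q$ in place of $q_k$.

The function $\varphi=q_k-\tilde q$ vanishes on $K\cup E$, so $\fa'(q_k,\varphi)=0$. The matrix $M'$ agrees with $M((\cdot-z)/r)$ on $B(z,h/2)$, and $\hat p_k$ is the equilibrium potential of $E$ for the latter matrix. Therefore
\[
|\fa'(\hat p_k,\varphi)|\le2\|\nabla\hat p_k\|_{L^2(\R^d\setminus B(z,h/2))}\|\nabla\varphi\|=o(1)\,r^{(d-2)/2}\|\nabla\varphi\| .
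\]
It follows that $\|\nabla\varphi\|^2=-\fa'(\tilde q,\varphi)\le o(1)r^{(d-2)/2}\|\nabla\varphi\|$. This proves \eqref{e:one}, and the same argument applies to the starred functions.

For $K=\emptyset$ we obtain $\capa(E_z)=m(1+o(1))$. For $K=K^z$ we use \eqref{e:one} in the definition of $\cQ$ and in \eqref{e:incr}. The quantities of the new chain are then
\begin{equation}\label{e:new}
\cQ'=r^{d-2}\sum_{z\in Z}\big(c_z^2\,\cQ+o(1)\big),\qquad\cC'=r^{d-2}\sum_{z\in Z}\big(c_zc_z^*\,\cC+o(1)\big).
\end{equation}

\emph{Step 3: the values $c_z$.} The kernel $|x|^{2-d}$ is locally integrable on $\Pi$. More precisely, for $\eta>0$,
\begin{equation}\label{e:sum}
m\sum_{0<|z'-z|<\eta}|z-z'|^{2-d}=O(\tau\eta),\qquad m\sum_{z'\ne z}|z-z'|^{2-d}=O(\tau).
\end{equation}
By \eqref{e:green} we get $\sum_{z'\ne z}p_{E_{z'}}=O(\tau)$ on $B(z,r)$. So the function $\sum_{z'\prec z}p_{E_{z'}}$ lies between $1$ and $1+O(\tau)$ on $K^z$, and it is a solution off $K^z$. The comparison principle yields
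\[
p_{K^z}(z)=O(\tau),\qquad p_{K^z}(z)=\sum_{z'\prec z}p_{E_{z'}}(z)+O(\tau^2).
\]

The matrices $M'$ and $M^0$ differ on a set of measure $o(1)$. Hence the solutions of $-\dv M'\nabla v=f$ converge in $\dot H$ to the solution for $M^0$, for each $f\in C_c^\infty$. By \eqref{e:green} and the De Giorgi--Nash estimate, the fundamental solutions are equicontinuous off the diagonal. They therefore converge to $G^0$ locally uniformly there. This gives $p_{E_{z'}}(z)=m(G^0(z,z')+o(1))$ uniformly for $|z-z'|\ge\eta$. The remaining terms are controlled by \eqref{e:sum}. Letting first $n\to\infty$ and then $\eta\to0$, we obtain
\[
1-c_z=m\sum_{z'\prec z}G^0(z,z')+O(\tau^2)+o(1).
\]
The same formula holds for $1-c_z^*$ with $G^0(z',z)$. Subtraction gives
\[
c_z-c_z^*=m\sum_{z'\prec z}g(z,z')+O(\tau^2)+o(1).
\]

\emph{Step 4: the gain.} There are $n^{2(d-1)}$ pairs $z'\prec z$ with $z'\in Q_1$ and $z\in Q_2$, and fewer pairs with both points in the same cube. By Lemma \ref{l:seed},
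\[
m\sum_z\sum_{z'\prec z}g(z,z')\ge\gamma\tau n^{d-1}.
\]
Since $c_z$ and $c_z^*$ are $1+O(\tau)$, it follows that
\[
\sum_z(c_z^2-c_zc_z^*)\ge\big(\gamma\tau-O(\tau^2)-o(1)\big)n^{d-1}.
\]
Choose $\tau$ so small that the $O(\tau^2)$ term is at most $\gamma\tau/2$ and that $c_zc_z^*\ge1/2$. As $\sum_zc_zc_z^*\le2n^{d-1}$, \eqref{e:new} gives $\cQ'/\cC'\ge(1+\gamma\tau/8)\,\cQ/\cC$ for large $n$.
\end{proof}

\subsection{The counterexample}

Let $\Omega=B(0,2)$, $\Gamma_D=\partial\Omega$, $\zeta=1$ and $\kappa=0$, so that $V=W^{1,2}_0(\Omega)$. We call $(\mu_\Omega,\Sigma)$ \emph{admissible} if $\Sigma\subset\Pi\cap B(0,1)$ is a Borel set and $\mu_\Omega$ is real and measurable, with $\mu_\Omega-I$ skew-symmetric and $|\mu_\Omega-I|\le1$. The operator $A$ is defined by \eqref{e:form} as before. Put $R(\lambda)=\lambda(\lambda+A)^{-1}$.

\begin{lemma}\label{l:var}
If $\dom(A^{1/2})=V$, there is a constant $C$ such that for all $N$, all $0<\lambda_0<\dots<\lambda_N$ and all $u\in V$,
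\begin{equation}\label{e:var}
\sum_{k=1}^N\big\|\nabla\big(R(\lambda_k)-R(\lambda_{k-1})\big)u\big\|_\Omega^2\le C\|u\|_V^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $R(\lambda_k)-R(\lambda_{k-1})=f_k(A)$ with $f_k(z)=\int_{\lambda_{k-1}}^{\lambda_k}z(\lambda+z)^{-2}d\lambda$. For $\re z\ge0$, these functions satisfy $\sum_k|f_k(z)|\le\pi/2$. By von Neumann's inequality for m-accretive operators \cite[Chapter 7]{Haase}, $\|\sum_k\pm f_k(A)\|\le\pi/2$ for every choice of signs. Apply this to $(1+A)^{1/2}u$ and average the squared norms over the signs. By the closed graph theorem, $\|(1+A)^{1/2}\cdot\|_{\LL^2}$ is equivalent to $\|\cdot\|_V$, and \eqref{e:var} follows.
\end{proof}

\begin{lemma}\label{l:insert}
Let $0<\eps\le1$ and $\Theta>0$. There are $M\in\cM_\eps$, a finite union $S$ of open discs, and numbers $L\ge1$, $R_0>0$ with the following properties. The set $S$ and the support of $M-I$ lie in $B(0,L)$. Suppose that $0<R\le R_0$, $x_0\in\Pi$, $B(x_0,LR)\subset\Omega$, and that an admissible pair satisfies
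\[
\mu_\Omega(x)=M((x-x_0)/R)\ \text{ in }B(x_0,LR),\qquad\Sigma\cap B(x_0,LR)=x_0+RS .
\]
Then \eqref{e:var} fails for $C=\Theta$.
\end{lemma}

\begin{proof}
\emph{Step 1.} By Proposition \ref{p:amp}, take an $\eps$-chain with $\cQ\ge8\Theta\,\cC$. Cutting off $p_N$ far away, we get a compactly supported $u\in\dot H$ with $u=1$ on $K_N$ and $\|\nabla u\|^2\le2\cC$. For bounded $g\ge0$ on $\Pi$ supported in $K_N$, let $v[g]\in\dot H$ be the solution of
\begin{equation}\label{e:model}
\fa(v,\varphi)+\int_\Pi g\,(v-u)\varphi\,d\sigma=0,\qquad\varphi\in\dot H .
\end{equation}
Testing with $v-u$ shows that $\|\nabla v\|^2+\int g|v-u|^2d\sigma\le4\|\nabla u\|^2$.

For $0<t<1$ put $g_t=\sum_{j=1}^Nt^j\one_{B_j}$ and $\Lambda_k=t^{-k-1/2}$, $0\le k\le N$. Then $\Lambda_kg_t\ge t^{-1/2}$ on $K_k$ and $\Lambda_kg_t\le t^{1/2}$ elsewhere. As $t\to0$, every weak limit of $v[\Lambda_kg_t]$ therefore equals $1$ on $K_k$ and satisfies the defining equation of $p_k$. So $v[\Lambda_kg_t]\rightharpoonup p_k$.

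For fixed small $t$, the function $g_t$ is a weak-$*$ limit of indicator functions of finite unions $S\subset K_N$ of open discs; use fine periodic arrays in each $B_j$. Since the trace $\dot H\to L^2(K_N)$ is compact, $v[\Lambda_k\one_S]\rightharpoonup v[\Lambda_kg_t]$ along this approximation. By weak lower semicontinuity we can fix $t$ and $S$ such that $v_k=v[\Lambda_k\one_S]$ satisfy
\begin{equation}\label{e:lower}
\sum_{k=1}^N\|\nabla(v_k-v_{k-1})\|^2\ge\tfrac12\cQ\ge2\Theta\|\nabla u\|^2 .
\end{equation}

\emph{Step 2.} Suppose that no choice of $L$ and $R_0$ works for these $M$ and $S$. Then there is a sequence of admissible pairs as in the statement, with $L\to\infty$ and $R\to0$, for which \eqref{e:var} holds with $C=\Theta$. Put $u_R=u((\cdot-x_0)/R)$ and $\lambda_k=\Lambda_k/R$. Define $v_k^R(y)=(R(\lambda_k)u_R)(x_0+Ry)$, extended by zero.

The resolvent equation, tested with $R(\lambda_k)u_R-u_R$, gives $\|\nabla v_k^R\|\le2\|\nabla u\|$. For $\varphi\in C_c^\infty(B(0,L))$ it gives
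\[
\fa(v_k^R,\varphi)+\Lambda_k\int_S(v_k^R-u)\varphi\,d\sigma+R\Lambda_k\int(v_k^R-u)\varphi\,dy=0 .
\]
The last term tends to zero, so $v_k^R\rightharpoonup v_k$ in $\dot H$ by uniqueness for \eqref{e:model}. After rescaling, \eqref{e:var} reads
\[
\sum_{k=1}^N\|\nabla(v_k^R-v_{k-1}^R)\|^2\le\Theta\big(\|\nabla u\|^2+R^2\|u\|^2\big).
\]
In the limit this contradicts \eqref{e:lower}.
\end{proof}

Lemma \ref{l:insert} puts no condition on the admissible pair outside a small ball. We can therefore insert infinitely many such configurations.

\begin{theorem}\label{thm:neg}
Let $d\ge3$ and $0<\eps\le1$. Let $\vartheta:(0,1]\to(0,1]$ be nondecreasing with $\vartheta(r)\to0$ as $r\to0$. Let $\Omega=B(0,2)$, $\Gamma_D=\partial\Omega$, $\zeta=1$ and $\mu_\Sigma=0$. There are a relatively open set $\Sigma\subset\Pi\cap B(0,1)$ and a real matrix field $\mu_\Omega$ with the following properties.
\begin{itemize}
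\item[(a)] $\mu_\Omega$ is continuous, and smooth away from the origin. Moreover, $\mu_\Omega-I$ is skew-symmetric and $|\mu_\Omega-I|\le\eps$.
\item[(b)] There is $c>0$ such that $\cH^{d-1}(\Sigma\cap B(x,r))\ge c\,\vartheta(r)r^{d-1}$ for $x\in\Sigma$ and $0<r\le1$.
\item[(c)] The form domain $V=W^{1,2}_0(\Omega)$ is not contained in $\dom(A^{1/2})$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Lemma \ref{l:insert} with $\eps/n$ and $\Theta=n$ to obtain $M_n,S_n,L_n,R_{0,n}$ for $n\ge1$. As $S_n$ is a finite union of discs, there is $c_n>0$ such that $\sigma(S_n\cap B(x,r))\ge c_nr^{d-1}$ for $x\in S_n$ and $r\le6L_n$. Choose $R_n\le R_{0,n}$ so small that $r_n=L_nR_n$ satisfies $r_n\le2^{-n-4}$ and $\vartheta(6r_n)\le c_n$.

Let $x_n=2^{-n}e_1+2r_ne_2$. The balls $B(x_n,r_n)$ are disjoint and do not meet the half-disc $\Sigma^0=\{x\in\Pi:|x|<1,\ x_2<0\}$. Put
\[
\Sigma=\Sigma^0\cup\bigcup_{n\ge1}(x_n+R_nS_n).
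\]
Let $\mu_\Omega(x)=M_n((x-x_n)/R_n)$ in $B(x_n,r_n)$, and $\mu_\Omega=I$ elsewhere. Then (a) holds.

For $x\in\Sigma^0$, (b) is clear. Let $x\in x_n+R_nS_n$. If $r\le6r_n$, (b) follows from the choice of $R_n$. If $r>6r_n$, then $B(x,r)$ contains a ball of radius $r/2$ centred in $\overline{\Sigma^0}$, and (b) holds again.

By Lemma \ref{l:insert}, \eqref{e:var} fails for every $C$. So $\dom(A^{1/2})\ne V$ by Lemma \ref{l:var}. As recalled after \eqref{e:square}, $V$ cannot then be contained in both $\dom(A^{1/2})$ and $\dom(A^{*1/2})$. Replacing $\mu_\Omega$ by its transpose if necessary, we obtain (c).
\end{proof}

This example satisfies the assumptions of \cite{DMR} and \cite{BER}. It satisfies Assumptions \ref{a:geo} and \ref{a:diff} except for the lower bound in \eqref{e:regular}.

\section{Initial values of finite energy}\label{s:par}

Problem \eqref{e:first}--\eqref{e:last} is realized as $u'+Au=f$, $u(0)=u_0$ in $\LL^2$, with $f=\zeta^{-1}(f_\Omega,f_\Sigma)$. The operator $A$ is m-accretive and generates an analytic semigroup on a Hilbert space. It therefore has maximal $L^2$-regularity, with trace space $(\LL^2,\dom(A))_{1/2,2}=\dom(A^{1/2})$, and its fractional power domains form a complex interpolation scale \cite{Haase}. Theorems \ref{thm:pos} and \ref{thm:neg} thus have the following consequence.

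\begin{corollary}
\begin{itemize}
\item[(a)] Under Assumptions \ref{a:geo} and \ref{a:diff} we have $\dom(A^{\theta/2})=[\LL^2,V]_\theta$ for $0\le\theta\le1$. For $f\in L^2(J;\LL^2)$ and $u_0\in\LL^2$, the solution satisfies $u'\in L^2(J;\LL^2)$ if and only if $u_0\in V$. In this case $u\in C(\overline J;V)$ and
\[
\|u'\|_{L^2(J;\LL^2)}+\|Au\|_{L^2(J;\LL^2)}+\sup_{t\in J}\|u(t)\|_V\le C_T\big(\|u_0\|_V+\|f\|_{L^2(J;\LL^2)}\big).
\]
\item[(b)] In the situation of Theorem \ref{thm:neg} there is $u_0\in W^{1,2}_0(\Omega)$ such that the solution with $f=0$ has $u'\notin L^2(0,T;\LL^2)$ for every $T>0$.
\end{itemize}
\end{corollary}

\end{document}
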